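\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The enclosure method over a finite time interval\\ without sign or jump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One wave is emitted from a ball and recorded for a finite time on a surface around an unknown obstacle. We show that these data give the distance from the ball to the obstacle, even if the contrast changes sign or vanishes to infinite order at the boundary. The coefficient has to be scalar and piecewise $C^1$ near one nearest point only. The initial data are radial near the boundary of the ball, whose position is arbitrary. The same wave gives spheroids touching the obstacle, up to an eccentricity fixed by Brewster's angle, and determines an explicit part of its boundary. Examples show that this eccentricity is optimal and that the regularity assumption cannot be dropped.

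\noindent AMS: 35R30, 35L05
\end{abstract}

\section{Introduction and statements of the results}

Ikehata \cite{I1} showed how to compute the distance between a ball and an unknown obstacle from one wave observed over a finite time interval. His Theorem 1.1 treats sound-hard obstacles. His Theorem 1.2 treats penetrable ones, assuming that the contrast is uniformly positive or uniformly negative on the whole obstacle. Our purpose is to remove this assumption and to extract more than one distance from the same wave. We handle both kinds of obstacle together.

\subsection{The distance to the obstacle}

Let $D_0\subset\R^3$ be a bounded open set with $C^2$ boundary, possibly empty, and put $G=\R^3\setminus\overline{D_0}$. Let $\gamma$ be a measurable, real symmetric, uniformly positive matrix on $G$, equal to $I_3$ outside a bounded set. Fix $M\ge1$ with $\gamma\le MI_3$. The obstacle is the compact set
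\[
K=\overline{D_0}\cup\supp(\gamma-I_3),
\]
which we assume nonempty. Let $u$ solve
\[
\begin{gathered}
\partial_t^2u-\nabla\cdot\gamma\nabla u=0\ \text{ in }G\times\,]0,\infty[,\qquad
\gamma\nabla u\cdot\nu=0\ \text{ on }\partial D_0\times\,]0,\infty[,\\
u(x,0)=0,\qquad \partial_tu(x,0)=f(x).
\end{gathered}\tag{1.1}
\]
Let $\Omega\supset K$ be a bounded smooth domain with connected exterior. The symbol $\nu$ denotes the outward unit normal of $D_0$ or of $\Omega$. Let $B$ be an open ball with centre $p$ and radius $\eta$ such that $\overline B\cap\overline\Omega=\emptyset$, and write $r=|x-p|$. We assume:

\medskip\noindent
(F1) $f\in L^2(\R^3)$ is real and vanishes outside $B$;

\noindent
(F2) near $\partial B$, $f$ depends only on $r$, and $\partial B\subset\supp f$.

\medskip\noindent
The basic example is the characteristic function $\chi_B$.

\medskip\noindent
{\bf Inverse Problem.} Locate $K$ from the values of $u$ on $\partial\Omega\times\,]0,T[$, for one known $f$ and a finite $T$, with no information on the sign or size of $\gamma-I_3$.
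\medskip

We call $x_0\in\partial K$ {\it regular} if one of the following holds in a neighbourhood of $x_0$:

\medskip\noindent
(R1) $D_0$ is absent, and $\gamma$ is scalar and $C^1$;

\noindent
(R2) $D_0$ is absent, $K$ is the closure of one side of a $C^2$ surface, and on that side $\gamma$ is scalar and $C^1$ up to the surface;

\noindent
(R3) $K=\overline{D_0}$.

\medskip\noindent
In (R1) the set $K$ may have any shape, and $\gamma-1$ may be flat at $x_0$ and change sign infinitely often there. In (R2) the jump may vanish or change sign at $x_0$.

Let $B'$ be an open ball with centre $q$ and radius $\eta'$ such that $\overline{B'}\cap\overline\Omega=\emptyset$. For $y\in B'$ and $\tau>0$ set
\[
w=\int_0^Te^{-\tau t}u(x,t)\,dt,\quad
v=\frac{e^{-\tau|x-y|}}{4\pi|x-y|},\quad
I(\tau,y)=\int_{\partial\Omega}\Big(\frac{\partial v}{\partial\nu}w-\frac{\partial w}{\partial\nu}v\Big)dS_x.
\]
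As in \cite{I1}, $\partial w/\partial\nu$ is obtained from the data by solving the Dirichlet problem for the wave equation outside $\Omega$. Our indicator function is
\[
\mathcal I(\tau;B')=\max_{\tau\le\sigma\le2\tau}\|I(\sigma,\cdot)\|_{L^2(B')}.\tag{1.2}
\]

\begin{theorem}
Let $f$ satisfy (F1) and (F2). Assume that at least one of the points of $K$ nearest to $B$ is regular. If
\[
T>2\dist(K,B)-\dist(\Omega,B),\tag{1.3}
\]
then
\[
\lim_{\tau\to\infty}\frac1{2\tau}\log\mathcal I(\tau;B)=-\dist(K,B).\tag{1.4}
\]
\end{theorem}

Away from that one point, $\gamma$ may be anisotropic and merely measurable. Condition (1.3) is the one used in \cite{I1}. The indicator of \cite{I1} is $\int_Bf(y)I(\tau,y)\,dy$, which is bounded by $\|f\|_{L^2}\,\mathcal I(\tau;B)$. Our upper estimate for $\mathcal I$ needs only (F1). Hence (1.4) also holds under the hypotheses of either theorem of \cite{I1}.

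In practice the theorem is used as follows.

\noindent(i) Emit one wave from $B$ and record it on $\partial\Omega$ up to a time $T$ satisfying (1.3).

\noindent(ii) Solve the exterior problem and form $I(\sigma,y)$ for $y\in B$.

\noindent(iii) For large $\tau$, read off $\dist(K,B)$ from $-(2\tau)^{-1}\log\mathcal I(\tau;B)$.

\subsection{Spheroids and the shape of the obstacle}

Moving $B'$ requires no new measurement. Define
\[
\ell=\min_{x\in K}\,(|x-p|+|x-q|).
\]

\begin{theorem}
Let $f$ satisfy (F1) and (F2). Assume that $\ell$ is attained at a regular point and that
\[
\sqrt{1+M}\,|p-q|<\ell.\tag{1.5}
\]
If $T>\ell-\eta-\eta'-\dist(\Omega,B')$, then
\[
\lim_{\tau\to\infty}\frac1\tau\log\mathcal I(\tau;B')=-(\ell-\eta-\eta').\tag{1.6}
\]
If $\gamma\equiv I_3$, then (1.5) may be replaced by $|p-q|<\ell$.
\end{theorem}

Theorem 1.1 is the case $B'=B$. Formula (1.6) gives the largest spheroid with foci $p$ and $q$ whose interior misses $K$. Condition (1.5) bounds its eccentricity. It holds whenever $(1+\sqrt{1+M})|p-q|<2\dist(K,\{p\})$, so it can be checked after applying Theorem 1.1.

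The data determine more than these spheroids. For $\omega\in S^2$ put
\[
R_K(\omega)=\min_{x\in K}\,|x-p|\exp\frac{\angle(\omega,x-p)}{\sqrt M},\qquad
R_T=\eta+\frac{T+\dist(\Omega,B)}2,
\]
where $\angle$ is the angle between two vectors.

\begin{theorem}
Let $f$ satisfy (F1) and (F2). Consider two media with the same bound $M$ and obstacles $K_1,K_2\subset\Omega$, all of whose boundary points are regular. If the two waves agree on $\partial\Omega\times\,]0,T[$, then
\[
\min(R_{K_1},R_T)=\min(R_{K_2},R_T)\quad\text{on }S^2.
\]
\end{theorem}

The minimum of $R_K$ is $\dist(K,\{p\})$, and (1.3) says that it is less than $R_T$. Suppose that $K$ is bounded by a $C^1$ surface near a nearest point $x_0$. For $\omega$ close to the direction of $x_0$, every minimizer in the definition of $R_K(\omega)$ is close to $x_0$. There the logarithm of the radial function of $\partial K$ has slope less than $M^{-1/2}$, so $p+R_K(\omega)\omega\in\partial K$. Thus one wave determines an open piece of $\partial K$ around each such point.

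\subsection{Sharpness of the assumptions}

One would like to drop (1.5), and to prove Theorem 1.1 for all bounded measurable scalar $\gamma$. Both statements are false. In the next theorem $D_0=\emptyset$ and $\gamma$ is scalar.

\begin{theorem}
{\rm(i)} Let $k>1$ and $0<\epsilon<\min(1,k-1)$. There are points $p,q$, a closed ball $K$ and a coefficient $\gamma$, smooth on $K$ with $|\gamma-k|<\epsilon$ there, such that $\sqrt{1+k}\,|p-q|=\ell$ and (1.6) fails for $f=\chi_B$ and every $T$ allowed in Theorem 1.2.

{\rm(ii)} There are a solid torus $D$ and a measurable $\gamma$ with $1/32\le\gamma\le8$, $\gamma=1$ outside $D$ and $|\gamma-1|\ge2/5$ in $D$, with the following property. For every radial $f$ satisfying (F1), the wave $u$ equals the free wave outside $\overline D$ at all times.
\end{theorem}

By (i), for no $M>1$ can $\sqrt{1+M}$ in (1.5) be replaced by a smaller constant. By (ii), a uniform jump without a sign does not suffice for measurable coefficients. It is also necessary that $\gamma$ be scalar in (R1). As is well known, if $X$ is a volume preserving diffeomorphism equal to the identity outside a compact subset of $\Omega$, then $\gamma=(DX\,DX^{T})\circ X^{-1}$ is invisible.

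\subsection{Further remarks and construction of the paper}

The method of \cite{I1} was extended to back-scattering data in \cite{I2}. Kawashita and Kawashita allowed parts of both signs, provided that they lie at different distances from $B$; see the account in \cite{KK}. In \cite{KK} they treat equal distances for $C^4$ cavities, assuming that the nearest points are non-degenerate and that the leading coefficient of the indicator does not cancel. The spheroid formula is due to Ikehata \cite{I3} for sound-soft obstacles, where it follows from the maximum principle.

The closest result without a sign condition that we know of is due to Oksanen, Rakesh and Salo \cite{ORS}. They prove that one plane wave, recorded on a whole sphere for a long enough time, distinguishes a smooth $\rho$ in $\rho\partial_t^2-\Delta$ from the constant $1$. Like them, we apply unique continuation to a wave whose data are those of the free wave. Their theorem is global and does not locate the perturbation. Ours is local and uses only the first echo.

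The main step is to show that a regular point always returns an echo at once. If it did not, Tataru's theorem \cite{T} would force the wave to have no tail behind its front. The cube of the travel time would then solve $\nabla\cdot(\nabla\chi/|\nabla\chi|^2)=0$. This hyperbolic equation was studied by Bal \cite{B} in hybrid imaging. We prove uniqueness for it by a relative energy argument in the manner of Dafermos \cite{D}. Theorem 1.4(ii) adapts the convex integration of M\"uller and \v Sver\'ak \cite{MS} for the two-well problem, in the Baire category form of \cite{Ki}.

Section 2 reduces Theorems 1.1--1.3 to a key lemma, which is proved in Section 3. Section 4 contains the examples, and Section 5 lists what remains open.

\section{The enclosure method without a sign condition}

We use the finite energy solution $u\in C([0,\infty[;H^1(G))\cap C^1([0,\infty[;L^2(G))$ of (1.1); see \cite{DL}. It satisfies $\|u(t)\|_{H^1}\le C(1+t)$. Let $u_0$ be the free wave in $\R^3$ with the same initial data, and put $z=u-u_0$. Both $u$ and $z$ are extended by zero to $t<0$. Then $z$ solves the free wave equation in $(\R^3\setminus K)\times\R$.

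A hat denotes the Laplace transform in $t$. Set
\[
Q_\tau(\phi,\varphi)=\int_G(\gamma\nabla\phi\cdot\nabla\varphi+\tau^2\phi\varphi)\,dx.
\]
For all $\varphi\in H^1(G)$ we have $Q_\tau(\hat u,\varphi)=\int f\varphi\,dx$ and
\[
Q_\tau(\hat z,\varphi)=-\int_G(\gamma-I_3)\nabla\hat u_0\cdot\nabla\varphi\,dx+\int_{\partial D_0}\frac{\partial\hat u_0}{\partial\nu}\varphi\,dS.\tag{2.1}
\]

\subsection{A basic identity and three lemmas}

This subsection uses only (F1).

\begin{proposition}
As $\tau\to\infty$, uniformly in $y\in B'$,
\[
I(\tau,y)=\hat z(y,\tau)+O\big(\tau^3e^{-\tau(T+\dist(\Omega,B'))}\big).\tag{2.2}
\]
\end{proposition}

\begin{proof}
Write $w=\hat u_0+\hat z-\rho$, where $\rho=\int_T^\infty e^{-\tau t}u\,dt$. Both $\hat u_0$ and $v$ are annihilated by $\Delta-\tau^2$ in $\Omega$, so $\hat u_0$ contributes nothing to $I$. By Green's formula outside $\Omega$, $\hat z$ contributes $\hat z(y,\tau)$. Next, $\|\rho\|_{H^1}=O(e^{-\tau T})$, and outside $K$
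\[
(\Delta-\tau^2)\rho=-e^{-\tau T}(\partial_tu+\tau u)|_{t=T}.
\]
Hence the $H^2$ norm of $\rho$ near $\partial\Omega$ is $O(\tau^2e^{-\tau T})$. Finally $|v|+|\nabla v|\le C\tau e^{-\tau\dist(\Omega,B')}$ on $\partial\Omega$.
\end{proof}

The first lemma is a variant of the Paley--Wiener theorem. It explains the maximum in (1.2).

\begin{lemma}
Let $g$ be a continuous function on $[0,\infty[$ with values in a Hilbert space and of polynomial growth. Put $t_*=\inf\supp g$. Then
\[
\lim_{\tau\to\infty}\frac1\tau\log\max_{\tau\le\sigma\le2\tau}\|\hat g(\sigma)\|=-t_*.
\]
\end{lemma}

\begin{proof}
We may assume $g\ne0$. For a suitable $C$, the function $\Phi(\lambda)=C^{-1}e^{t_*\lambda}\hat g(\lambda+1)$ has norm at most $1$ for $\operatorname{Re}\lambda\ge0$. This gives the upper bound.

Suppose that the maximum is at most $e^{-(t_*+2\epsilon)\tau_n}$ along a sequence $\tau_n\to\infty$. Choose $\delta\in\,]0,1/2[$ with $t_*\delta<\epsilon/2$. Then $\|\Phi\|\le e^{-\epsilon\tau_n}$ on $[\tau_n,(1+\delta)\tau_n]$ for large $n$. Let $h$ be the harmonic measure of the slit $[1,1+\delta]$ in the right half-plane. Since $\log\|\Phi\|$ is subharmonic,
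\[
\log\|\Phi(\lambda)\|\le-\epsilon\tau_nh(\lambda/\tau_n).
\]
By reflection and Hopf's lemma, $h(\lambda)=c\operatorname{Re}\lambda+O(|\lambda|^2)$ near $0$, with $c>0$. Letting $n\to\infty$ gives $\|\Phi(\lambda)\|\le e^{-c\epsilon\operatorname{Re}\lambda}$. By the Paley--Wiener theorem $g=0$ for $t<t_*+c\epsilon$, a contradiction.
\end{proof}

The second lemma expresses finite propagation speed. A {\it subsolution} is a bounded Lipschitz function $\Psi$ on $\R^3$ with $\gamma\nabla\Psi\cdot\nabla\Psi\le1$ a.e.\ in $G$.

\begin{lemma}
Let $\Psi$ be a subsolution.

{\rm(a)} If $\Psi\le\eta$ on $B$, then $u=0$ for $t<\Psi(x)-\eta$.

{\rm(b)} If $\Psi\le r$ on $K$, then $z=0$ for $t<\Psi(x)-\eta$.
\end{lemma}

\begin{proof}
Fix $0<\kappa<1$ and put $\psi=\kappa(\Psi-\eta)$. For $\phi\in H^1(G)$, $\tilde\phi=e^{\tau\psi}\phi$ and $\tau\ge1$ we have
\[
Q_\tau(\phi,e^{\tau\psi}\tilde\phi)=\int_G\big\{\gamma\nabla\tilde\phi\cdot\nabla\tilde\phi+\tau^2(1-\gamma\nabla\psi\cdot\nabla\psi)\tilde\phi^2\big\}dx\ge c\|\tilde\phi\|_{H^1}^2.\tag{2.3}
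\]
In case (a) take $\phi=\hat u$ and use $\psi\le0$ on $B$. In case (b) take $\phi=\hat z$, and use (2.1), the trace theorem and the bound
\[
|\nabla\hat u_0|\le C\tau e^{-\tau(r-\eta)}\le C\tau e^{-\tau\psi}\quad\text{on }K.
\]
In both cases $\|e^{\tau\psi}\phi\|_{H^1}\le C\tau^2$. Apply Lemma 2.1 in $L^2(U)$ for small open sets $U\subset G$, and let $\kappa\to1$.
\end{proof}

We use Tataru's theorem \cite{T} in the following form; see also \cite{BKL}. Let $\alpha(x)>0$ be $C^1$, and let $W\in H^1_{\rm loc}$ solve $\partial_t^2W=\nabla\cdot\alpha\nabla W$ near a point of $\R^4$. Suppose that $W$ vanishes on one side of a smooth hypersurface through this point, whose normal $(\xi,\xi_t)$ satisfies $\xi_t^2<\alpha|\xi|^2$. Then $W$ vanishes near the point. The third lemma is a standard consequence.

\begin{lemma}
Let $U$ be open and $0<\alpha\in C^1(U)$. Let $W$ be an $H^1_{\rm loc}$ solution of the above equation in $U\times\,]t_-,t_+[$, or a time derivative of any order of such a solution. Let $\Gamma$ be a polygonal path in $U$ from $y$ to $x$, with travel time $L=\int_\Gamma\alpha^{-1/2}ds$. If $W$ vanishes near $\{y\}\times\,]t_-,t_+[$, then it vanishes near $\{x\}\times\,]t_-+L,t_+-L[$.
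\end{lemma}

\begin{proof}
After mollifying in $t$ we may assume $W\in H^1_{\rm loc}$. Suppose that the closed ball of radius $R$ about $y$ lies in $U$, that $\alpha>c^2$ on it, and that $[t'-R/c,t'+R/c]\subset\,]t_-,t_+[$. For small $\epsilon>0$ consider the compact sets
\[
\Big\{(x',t):|x'-y|\le\lambda\big(R-\sqrt{c^2(t-t')^2+\epsilon^2}\big)\Big\},\qquad0<\lambda\le1.
\]
They miss $\supp W$ for small $\lambda$. Off the axis $x'=y$ their boundaries satisfy Tataru's condition, so there is no first $\lambda$ at which they meet $\supp W$. Hence $W$ vanishes near $(x',t')$ whenever $|x'-y|<R$. Repeat this step along finer and finer subdivisions of $\Gamma$.
\end{proof}

\subsection{Proof of Theorems 1.1 and 1.2}

Put $r'=|x-q|$, $E=\{r+r'<\ell\}$ and $\mu=|p-q|/\ell$. Then $E\cap K=\emptyset$. Let $t_*$ be the infimum of the times at which $z$ is nonzero on $B'$. By (2.2) and Lemma 2.1 it is enough to prove
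\[
t_*=\ell-\eta-\eta'.\tag{2.4}
\]
Define
\[
\Psi_1=\ell-r'\ \text{ in }E,\qquad\Psi_1=\tfrac12(\ell+r-r')\ \text{ outside }E.\tag{2.5}
\]
We have
\[
|p-q|^2=(r-r')^2+rr'|\nabla r-\nabla r'|^2\ge\tfrac14(r+r')^2|\nabla r-\nabla r'|^2,
\]
so $|\nabla\Psi_1|\le\mu$ outside $E$. Since $M\mu^2\le1$, $\Psi_1$ is a subsolution. Moreover $\Psi_1\le r$ on $K$ and $\Psi_1\ge\ell-r'$ everywhere. Lemma 2.2(b) gives $t_*\ge\ell-\eta-\eta'$.

For the reverse inequality we need a definition. A domain
\[
E=\{p+s\omega:\ \omega\in S^2,\ 0\le s<R(\omega)\}
\]
is {\it admissible} if $0<R\in C^2(S^2)$ and $|\nabla\log R|<M^{-1/2}$ on $S^2$. For such a domain put
\[
\Psi_E(p+s\omega)=\min(s,R(\omega)).
\]
Then $\Psi_E\le r$, with equality in $E$. Outside $E$ we have $|\nabla\Psi_E|\le\max|\nabla\log R|$. Hence $\Psi_E$ is a subsolution if $E\cap K=\emptyset$.

The next lemma is the key to all three theorems. Its proof occupies Section 3.

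\begin{lemma}
Let $f$ satisfy (F1) and (F2). Let $E$ be admissible with $E\cap K=\emptyset$, let $x_0\in K\cap\partial E$ be regular, and put $r_0=|x_0-p|$. Then there is no $\epsilon>0$ such that
\[
z=0\quad\text{for }x\in E,\ |x-x_0|<\epsilon,\ t<r_0-\eta+\epsilon.\tag{2.6}
\]
\end{lemma}

Our spheroid has $R=\ell(1-\mu^2)/(2-2\mu\cos\vartheta)$, where $\vartheta=\angle(\omega,q-p)$; if $q=p$, then $R$ is constant. Thus
\[
|\nabla\log R|=\frac{\mu\sin\vartheta}{1-\mu\cos\vartheta}\le\frac\mu{\sqrt{1-\mu^2}},
\]
and $E$ is admissible by (1.5). Let $x_0$ be a regular point at which $\ell$ is attained. For $x\in E$ near $x_0$, the segment from $q$ to $x$ lies in $E$, and its part outside $B'$ has length $r'(x)-\eta'$. By Lemma 2.3 with $\alpha=1$, $z$ vanishes near $x$ for $t<t_*-r'(x)+\eta'$. If $t_*>\ell-\eta-\eta'$, this gives (2.6), because $r'(x_0)=\ell-r_0$. Hence (2.4) holds.

The last assertion of Theorem 1.2 is proved at the end of Subsection 3.1. \qed

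\subsection{Proof of Theorem 1.3}

By uniqueness for the exterior Dirichlet problem, $u_1=u_2$ outside $\Omega$ up to time $T$. By finite propagation speed,
\[
z_1=z_2\quad\text{on }B\text{ for }t<T+\dist(\Omega,B)=2(R_T-\eta).\tag{2.7}
\]
The function $\Theta=\log\min(R_{K_1},R_T)$ is Lipschitz on $S^2$ with constant $M^{-1/2}$. By symmetry it suffices to exclude the inequality $\log R_{K_2}(\omega)<\Theta(\omega)$. If it holds for some $\omega$, then the definition of $R_{K_2}$ and the Lipschitz bound give a point $x_1=p+s_1\omega_1\in K_2$ with $\log s_1<\Theta(\omega_1)$.

Approximate $\Theta$ uniformly from below by smooth functions with gradient less than $M^{-1/2}$. We obtain an admissible domain $E'$ which contains $x_1$, misses $K_1$ and lies in $\{r<R_T\}$. Let $E$ be the largest dilate of $E'$ about $p$ that misses $K_2$. It is admissible and $\overline E\subset E'$. Choose $x_0\in K_2\cap\partial E$ and put $r_0=|x_0-p|<R_T$.

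Apply Lemma 2.3 along the rays from $p$ in $E$. By (2.7), $z_1=z_2$ for $x\in E$ near $x_0$ and $t<2R_T-\eta-r$. At $x_0$ this bound exceeds $r_0-\eta$.

The segment from $p$ to $x_0$ lies in $E'$. Hence $r+|x-x_0|\ge r_0+\epsilon$ on $\partial E'$ for some $\epsilon>0$. The function equal to $\max(r,r_0+\epsilon-|x-x_0|)$ in $E'$ and to $\Psi_{E'}$ elsewhere is therefore a subsolution for the first medium. It is at most $r$ on $K_1$. By Lemma 2.2(b), $z_1=0$ near $x_0$ for $t<r_0-\eta+\epsilon/2$. Thus $z_2$ satisfies (2.6) for a smaller $\epsilon$, contrary to Lemma 2.4. \qed

\section{Proof of Lemma 2.4}

We assume (2.6) and derive a contradiction. The number $\epsilon$ will be decreased when necessary.

\subsection{Reduction to a wave with a linear profile}

By (F2), $f$ is the sum of a radial function and a function supported in a smaller concentric ball. Apply Lemma 2.2(b) to that ball with $\Psi=\Psi_E$. It shows that the second summand satisfies (2.6) for small $\epsilon$. So we may assume $f=f_0(r)$. Then, for $r>\eta$,
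\[
u_0=\frac{F(t-r)}r,\qquad F(s)=\frac12\int_{|s|}^\infty\sigma f_0(\sigma)\,d\sigma,\tag{3.1}
\]
and $\inf\supp F=-\eta$ by (F2).

Let $u_*,z_*,F_*$ correspond to $f_*=2\chi_B/r\in L^2(\R^3)$, so that $F_*(s)=(\eta-|s|)_+$. By (2.1) and (3.1), $\hat z$ is $\hat F(\tau)$ times a function independent of $f_0$. Hence $F_**z=F*z_*$, with convolution in $t$.

Titchmarsh's theorem \cite{Ti} states that
\[
\inf\supp(g_1*g_2)=\inf\supp g_1+\inf\supp g_2
\]
for locally integrable functions on $\R$ whose supports are bounded below. Apply it after pairing $z$ and $z_*$ with a test function in $x$. It shows that $z_*$ also satisfies (2.6).

Put $V(x,t)=u_*(x,t-\eta)$. Near $x_0$ it is an $H^1_{\rm loc}$ solution for all $t\in\R$. Taking $\epsilon<\min(\eta/2,r_0-\eta)$, we get
\[
V=(t-r)_+/r\quad\text{for }x\in E,\ |x-x_0|<\epsilon,\ t<r_0+\epsilon.
\]

Let $S=\partial E$ in case (R1), and $S=\partial K$ in cases (R2) and (R3). Near $x_0$, $S$ is a $C^2$ surface tangent to $\partial E$ at $x_0$. Let $n_0$ be the outward unit normal of $E$ at $x_0$, let $\omega_0=(x_0-p)/r_0$, and let $\theta=\angle(n_0,\omega_0)$. Since $\tan\theta=|\nabla\log R(\omega_0)|$,
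\[
(1+M)\sin^2\theta<1.\tag{3.2}
\]
Let $N$ be the ball about $x_0$ of radius $\delta$, with $\delta/\epsilon$ small. The surface $S$ divides it into $N_-\supset E\cap N$ and $N_+$, and $\gamma=1$ in $N_-$. Any two points of $N_\pm$ can be joined within $N_\pm$ by a path of length at most $C$ times their distance, with $C$ independent of $\delta$. Lemma 2.3 in $N_-$ therefore gives
\[
V=(t-r)_+/r\quad\text{in }N_-\text{ for }t<t_0:=r_0+\epsilon/2.\tag{3.3}
\]

In case (R3) we are done. For $t$ slightly less than $t_0$, (3.3) gives $n_0\cdot\nabla V(x_0,t)=-t\cos\theta/r_0^2\ne0$, which violates the boundary condition.

This argument used admissibility only through $\Psi_E$ and the inequality $\cos\theta>0$. If $\gamma\equiv I_3$, a truncation of $r$ can replace $\Psi_E$, and $\cos\theta>0$ for every spheroid with focus $p$. Also $\Psi_1$ is then a subsolution for all $\mu<1$. This proves the last assertion of Theorem 1.2.

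From now on we assume (R1) or (R2).

\subsection{The wave has no tail}

Put $\beta=r$ on $N\setminus N_+$. For $x\in N_+$ define
\[
\beta(x)=\inf\Big\{r(y)+\int_\Gamma\gamma^{-1/2}ds\Big\}.
\]
The infimum is over $y\in S\cap N$ and polygonal paths $\Gamma\subset N_+\cup\{y\}$ from $y$ to $x$. By (3.2), for small $\delta$,
\[
|r(y)-r(y')|\le M^{-1/2}|y-y'|\qquad(y,y'\in S\cap N).
\]
The travel time of a path is at least $M^{-1/2}$ times its length. Hence, for $x\in N_+$ and $y\in S\cap N$,
\[
-M^{-1/2}|x-y|\le\beta(x)-r(y)\le C|x-y|.
\]
It follows that $\beta$ is Lipschitz in $N$, with $\gamma|\nabla\beta|^2\le1$ a.e. Set $t_1=r_0+\epsilon/4$. For small $\delta$ we have $\sup_N\beta<t_1$.

\begin{lemma}
For $x$ in a neighbourhood of $x_0$,
\[
V=0\ \text{ if }t<\beta(x),\qquad\partial_t^2V=0\ \text{ if }\beta(x)<t<t_1.
\]
\end{lemma}

\begin{proof}
Let $m=M^{-1/2}-\max|\nabla\log R|>0$. Put $\Psi=\Psi_E$ outside $N$, and in $N$ put
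\[
\Psi=\max\Big\{\Psi_E,\ \min\big(\beta,\ \Psi_E+m(\delta/2-|x-x_0|)\big)\Big\}.
\]
Then $\Psi=\Psi_E$ near $\partial N$. Also $\Psi=\Psi_E$ in $E$, because $\beta=r=\Psi_E$ in $E\cap N$. In $N\setminus E$ each of the three functions satisfies the subsolution inequality. Thus $\Psi$ is a subsolution, and $\Psi\le\eta$ on $B$. Since $\beta(x_0)=\Psi_E(x_0)$, we have $\Psi\ge\beta$ near $x_0$. Lemma 2.2(a) gives the first assertion.

Let $W=\partial_t^2V$. By (3.3), $W=0$ in $N_-$ for $r<t<t_0$. Extend $\gamma|_{N_+}$ to a positive function $\tilde\gamma\in C^1(N)$. Let $U$ be a small ball about a point $y\in S\cap N$. In $U\times\,]\sup_Ur,t_0[$, $W$ vanishes wherever $\tilde\gamma\neq\gamma$, so it solves the equation with coefficient $\tilde\gamma$. Apply Lemma 2.3 there and let $U$ shrink. We find that $W$ vanishes near $\{y\}\times\,]r(y),t_0[$.

Now apply Lemma 2.3 in $N_+$, along a path from $y$ to $x$ with travel time $L$, starting just after $y$. It shows that $W$ vanishes near $\{x\}\times\,]r(y)+L,t_0-L[$. Nearly minimizing paths have $L\le C\delta<\epsilon/4$. This proves the second assertion.
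\end{proof}

Shrink $N$, keeping the function $\beta$, so that Lemma 3.1 holds in all of $N$. For $\beta<t<t_1$ we have $V=a(x)t-b(x)$. Using the times $\sup_N\beta<t<t_1$, we see that $a,b\in H^1(N)$ and
\[
\nabla\cdot\gamma\nabla a=\nabla\cdot\gamma\nabla b=0\quad\text{in }N.
\]
By (3.3), $b=1$ in $N_-$. So $b-1$ is a time independent solution of the wave equation with coefficient $\tilde\gamma$. Lemma 2.3 gives $b=1$ in $N$. For a.e.\ $x$ the function $V(x,\cdot)$ is continuous, since $\partial_tV\in L^2_{\rm loc}$. Hence $a\beta=1$, and $V=(ta-1)_+$ for $t<t_1$.

Take $\zeta\in C_0^\infty(]0,t_1[)$ equal to $1$ on the range of $\beta$, and put $\Xi(s)=\int(ts-1)_+\zeta(t)\,dt$. Then $\Xi''(s)=s^{-3}\zeta(1/s)$. Integrating the wave equation against $\zeta$ gives
\[
\nabla\cdot\gamma\nabla\Xi(a)=\int V\zeta''\,dt=a.
\]
Since $a$ is Lipschitz and $\nabla\cdot\gamma\nabla a=0$, the left side equals $\Xi''(a)\gamma|\nabla a|^2$. Thus $\gamma|\nabla a|^2=a^4$. We have proved
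\[
\gamma|\nabla\beta|^2=1,\qquad\nabla\cdot\gamma\nabla(1/\beta)=0\quad\text{in }N,\qquad\beta=r\quad\text{in }N_-.\tag{3.4}
\]

\subsection{Uniqueness of the travel time}

We first show that $\gamma$ has no jump. In $N_+$ the function $a=1/\beta$ solves an elliptic equation with $C^1$ coefficient, and $a=1/r$ on $S$. So it is $C^1$ up to $S$ \cite[Corollary 8.36]{GT}. At a point of $S$, let $k$ be the limit of $\gamma$ from $N_+$, $n$ the unit normal pointing into $N_+$, and $s$ the length of the tangential gradient of $r$. The transmission condition is $k\partial_n\beta=\partial_nr$. Together with $k|\nabla\beta|^2=1$ it gives $ks^2+(1-s^2)/k=1$, that is,
\[
(k-1)\big((k+1)s^2-1\big)=0.\tag{3.5}
\]
The second factor vanishes exactly at Brewster's angle. By (3.2) it is negative near $x_0$, so $k=1$ there. After shrinking $N$, $\gamma$ is Lipschitz in $N$. Therefore $\beta\in C^1(N)\cap H^2_{\rm loc}(N)$ \cite[Theorem 8.8 and Corollary 8.36]{GT}.

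Put
\[
P=\nabla(\beta^3),\qquad P_0=\nabla(r^3),\qquad\xi=P-P_0,\qquad J(P)=P/|P|^2.
\]
Then $J$ is the gradient of $\log|P|$. By (3.4), $J(P)=-\frac13\gamma\nabla(1/\beta)$. Hence $J(P)$ and $J(P_0)$ are both divergence free. The field $\xi$ is a continuous gradient and vanishes in $N_-$; in particular $\xi(x_0)=0$. Define
\[
\mathcal R=\log|P|-\log|P_0|-J(P_0)\cdot\xi,\qquad
Y=\mathcal R\,\omega_0-(\omega_0\cdot\xi)\big(J(P)-J(P_0)\big).
\]
Then $Y\in H^1_{\rm loc}(N)$, and $|Y|\le C|\xi|^2$ near $x_0$.

Write $\partial=\omega_0\cdot\nabla$. Since $\xi$ is a gradient, $\nabla(\omega_0\cdot\xi)=\partial\xi$. By the chain rule,
\[
\partial\mathcal R=\big(J(P)-J(P_0)\big)\cdot\partial\xi+\big(J(P)-J(P_0)-DJ(P_0)\xi\big)\cdot\partial P_0.
\]
The terms with $\partial\xi$ cancel in $\nabla\cdot Y$, and we obtain
\[
\nabla\cdot Y=\big(J(P)-J(P_0)-DJ(P_0)\xi\big)\cdot\partial P_0=O(|\xi|^2).\tag{3.6}
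\]
At $x_0$ we have $DJ(P_0)=|P_0|^{-2}(I_3-2\omega_0\otimes\omega_0)$. Write $\xi=\xi_\parallel\omega_0+\xi_\perp$ with $\xi_\perp\cdot\omega_0=0$. As $x\to x_0$, Taylor's formula gives
\[
\begin{aligned}
|P_0|^2\,Y\cdot n_0&=\tfrac12\cos\theta\,(|\xi_\perp|^2-\xi_\parallel^2)-\xi_\parallel(\xi_\perp\cdot n_0-\xi_\parallel\cos\theta)+o(1)|\xi|^2\\
&\ge\big(\tfrac12(\cos\theta-\sin\theta)-o(1)\big)|\xi|^2.
\end{aligned}\tag{3.7}
\]
Here $\cos\theta>\sin\theta$, by (3.2) and $M\ge1$.

Since $S$ is $C^2$, we can fix $\Lambda$ so that
\[
h=(x-x_0)\cdot n_0+\Lambda|x-x_0|^2
\]
satisfies $h\ge|x-x_0|^2$ in $N_+$. For small $\sigma>0$ the field $(\sigma-h)_+Y$ has compact support in $N$. On this support $0\le h\le\sigma$ and $\nabla h=n_0+O(\sqrt\sigma)$. The divergence theorem, (3.6) and (3.7) give
\[
c\int_{N\cap\{h<\sigma\}}|\xi|^2dx\le\int_{N\cap\{h<\sigma\}}Y\cdot\nabla h\,dx=\int_N(\sigma-h)_+\nabla\cdot Y\,dx\le C\sigma\int_{N\cap\{h<\sigma\}}|\xi|^2dx,
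\]
with $c>0$ and $C$ independent of $\sigma$. For small $\sigma$ this forces $\xi=0$ near $x_0$. Then $\beta=r$ near $x_0$, and $\gamma=1$ there by (3.4). This contradicts $x_0\in K$. \qed

\section{Proof of Theorem 1.4}

\subsection{An obstacle at Brewster's angle}

Choose $p\neq q$, put $\ell=\sqrt{1+k}\,|p-q|$, and let $E=\{r+r'<\ell\}$. Let $x_0\in\partial E$ satisfy $r=r'$. Let $K$ be a closed ball touching $\overline E$ from outside at $x_0$. Let $\Omega$ be a slightly larger ball, and take $B$ and $B'$ small. On $\partial K$ let $n$ be the inward normal and $s$ the length of the tangential gradient of $r$. At $x_0$ we have $s^2=1/(1+k)$.

Consider near $x_0$ the analytic Cauchy problem
\[
\nabla\cdot\frac{\nabla\beta}{\beta^2|\nabla\beta|^2}=0,\qquad\beta=r,\quad\partial_n\beta=\frac{s^2}{\sqrt{1-s^2}}\quad\text{on }\partial K.
\]
On $\partial K$ we have $|\nabla\beta|^2=s^2/(1-s^2)$. The coefficient of $\partial_n^2\beta$ is a nonzero multiple of $1-2s^2$, which does not vanish near $x_0$. The Cauchy--Kovalevskaya theorem gives a solution in a ball $N$ about $x_0$.

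Put $\gamma=|\nabla\beta|^{-2}$ in $K\cap N$. Then $\gamma(x_0)=k$ and $\gamma\partial_n\beta=\partial_nr$ on $\partial K\cap N$. After shrinking $N$, extend $\gamma$ smoothly to $K$ with $|\gamma-k|<\epsilon$, and put $\gamma=1$ outside $K$. Redefine $\beta=r$ in $N\setminus K$. The two equations in (3.4) then hold in $N$. They imply that $g=e^{-\tau\beta}/\beta$ solves $\nabla\cdot\gamma\nabla g=\tau^2g$ in $N$.

The function $\Psi_1$ of (2.5) is a subsolution, because $(k+\epsilon)/(1+k)\le1$. We have $r>\Psi_1$ on $K\setminus\{x_0\}$. At $x_0$, $\partial_n\beta>0=\partial_n(r-r')$. So, for small $N$, also $\beta>\Psi_1$ and $\beta>\eta$ on $K\cap N\setminus\{x_0\}$.

Let $g_0=e^{-\tau r}/r$, and let $\zeta\in C_0^\infty(N)$ equal $1$ near $x_0$. With $F$ as in (3.1), put
\[
\phi=\hat z-\hat F\,\zeta(g-g_0).
\]
Then $\phi=\hat z$ outside $K$, and by (2.1)
\[
Q_\tau(\phi,\varphi)=-\hat F\Big\{\int_K(\gamma-1)\nabla g_0\cdot\nabla\varphi\,dx+Q_\tau\big(\zeta(g-g_0),\varphi\big)\Big\}.
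\]
The right side vanishes if $\varphi$ is supported where $\zeta=1$. We may therefore multiply $\varphi$ there by a fixed cutoff vanishing near $x_0$. On the remaining part of $K$ we have, for some $\delta>0$, $r\ge\Psi_1+\delta$ everywhere and $\beta\ge\Psi_1+\delta$ on $\supp\zeta$. Also $|\hat F|\le Ce^{\tau\eta}$.

Now (2.3) with $\psi=\kappa(\Psi_1+\delta-\eta)$ gives $\|e^{\tau\psi}\phi\|_{H^1}\le C\tau^3$ for each $\kappa\in\,]0,1[$. By Lemma 2.1, $z=0$ on $B'$ for $t<\ell-\eta-\eta'+\delta$. By (2.2), formula (1.6) fails. \qed

\subsection{An invisible measurable obstacle}

Use spherical coordinates $(r,\vartheta,\phi)$ about $p$, with orthonormal frame $e_r,e_\vartheta,e_\phi$. Put $\varrho=r\sin\vartheta$ and $e_\pm=(e_r\pm e_\vartheta)/\sqrt2$. Let $D$ be an open solid torus of revolution about the axis, with $0<\max_{\overline D}\varrho\le2\min_{\overline D}\varrho$.

Let $\mathcal X_0$ be the set of smooth volume preserving diffeomorphisms $X$ of $\R^3$ such that:
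\begin{itemize}
\item $X$ is the identity outside a compact subset of $D$;
\item $X$ commutes with rotations about the axis and preserves each meridian half-plane;
\item $|DXe_\pm|<2$ on $\overline D$.
\end{itemize}
It contains the identity. For $X\in\mathcal X_0$ we have in $D$
\[
DXe_\phi=\frac{\varrho\circ X}\varrho\,e_\phi,\qquad DXe_\pm\perp e_\phi,\qquad\det DX=1.\tag{4.1}
\]
So these maps are uniformly bi-Lipschitz, and $|DXe_\pm|\ge1/4$. Let $\mathcal X$ be the closure of $\mathcal X_0$ in the uniform metric.

We claim that each $X\in\mathcal X_0$ can be perturbed as follows. Let $\psi\in C_0^\infty(D)$ be axially symmetric with $0\le\psi\le1$, and put $\zeta=\psi\,(2-|DXe_-|)/4$. Then there are $X'\in\mathcal X_0$, arbitrarily close to $X$ in the uniform metric, with
\[
\|DX'-DX\|_{L^2}\ge c\|\zeta\|_{L^2},\tag{4.2}
\]
where $c>0$ is an absolute constant.

To prove this, put $\Theta=\log r-\vartheta$, so that $\nabla\Theta=\sqrt2\,e_-/r$. For small $\lambda>0$ consider the divergence free field
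\[
Z=\nabla\Big(\tfrac12\lambda^2r^2\varrho\,\zeta\cos(\Theta/\lambda)\Big)\times\nabla\phi.
\]
It is axially symmetric and tangent to the meridian half-planes. Direct calculation gives
\[
Z=O(\lambda),\qquad Z\cdot\nabla\Theta=O(\lambda^2),\qquad DZ=\zeta\cos(\Theta/\lambda)\,e_+\otimes e_-+O(\lambda).
\]
Along a trajectory of duration one, the position and the phase $\Theta/\lambda$ therefore change by $O(\lambda)$. Since $(e_+\otimes e_-)^2=0$, the time one map $\Phi$ satisfies
\[
D\Phi=I_3+\zeta\cos(\Theta/\lambda)\,e_+\otimes e_-+O(\lambda).
\]
For $X'=X\circ\Phi$ we get
\[
DX'e_+=DXe_++O(\lambda),\qquad DX'e_-=DXe_-+\zeta\cos(\Theta/\lambda)\,DXe_++O(\lambda).
\]
By the choice of $\zeta$, $X'\in\mathcal X_0$ for small $\lambda$. The Riemann--Lebesgue lemma gives (4.2). The same claim holds with $e_+$ and $e_-$ exchanged, using $\Theta=\log r+\vartheta$.

The map $X\mapsto DX\in L^2(D)$ on the complete space $\mathcal X$ is a pointwise limit of continuous maps, by mollification. By Baire's theorem it has a point of continuity $X$. Take $X_j\in\mathcal X_0$ tending to $X$, and perturbations $X_j'$ as above, also tending to $X$. Both $DX_j$ and $DX_j'$ converge to $DX$ in $L^2$. Hence $X$ satisfies (4.1), and by (4.2)
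\[
|DXe_+|=|DXe_-|=2\quad\text{a.e.\ in }D.
\]
It follows that $DXe_r$, $DXe_\vartheta$ and $DXe_\phi$ are mutually orthogonal. So $e_r$ is an eigenvector of $DX^TDX$, with eigenvalue $\alpha=|DXe_r|^2$. In $D$ we have $|DXe_\vartheta|^2=8-\alpha$, and (4.1) gives $1/4\le\alpha(8-\alpha)\le4$. Therefore $1/32\le\alpha\le8$ and $|\alpha-1|\ge2/5$ in $D$. Outside $D$, $\alpha=1$.

Set $\gamma=\alpha\circ X^{-1}$. If $f$ is radial, then $\nabla u_0$ is parallel to $e_r$. For $u=u_0\circ X^{-1}$ and $\varphi\in H^1(\R^3)$, a change of variables gives
\[
\int\gamma\nabla u\cdot\nabla\varphi\,dx=\int\alpha\,(DX^TDX)^{-1}\nabla u_0\cdot\nabla(\varphi\circ X)\,dx=\int\nabla u_0\cdot\nabla(\varphi\circ X)\,dx.
\]
Also $\int u\varphi\,dx=\int u_0\,(\varphi\circ X)\,dx$ and $f\circ X^{-1}=f$. Thus $u$ is the solution of (1.1), and $u=u_0$ outside $\overline D$. \qed

\section{Conclusion and further problems}

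For a scalar coefficient that is piecewise $C^1$ near one nearest point, the distance formula holds without a sign or jump condition, for every position of the source and with the observation time of \cite{I1}. It extends to spheroids exactly up to Brewster's angle. It fails for general measurable scalar coefficients. We have not settled the following questions.

\noindent$\bullet$ Ikehata \cite{I1} allows any $f$ of one sign that is bounded away from zero on $B$. We need no sign for $f$, but Subsection 3.1 uses radial symmetry near $\partial B$. We do not know whether Theorem 1.1 holds for all sources allowed in \cite{I1}.

\noindent$\bullet$ The regularity threshold between Theorem 1.4(ii) and conditions (R1), (R2) is unknown to us.

\noindent$\bullet$ Theorem 1.3 recovers only a part of the side facing the source. It remains open whether one wave determines the whole outer boundary in the class considered here.

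\end{document}
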